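# A short proof of Ye's theorem on actions of SLₙ(ℤ) on aspherical manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye proved that an action of $\mathrm{SL}_n(\mathbb Z)$, $n\ge 3$, on an aspherical manifold of dimension less than $n$ is trivial whenever the induced outer action on the fundamental group is trivial. We give a short proof that counts characters of elementary abelian 2-groups. It uses neither the second cohomology of $\mathrm{SL}_n(\mathbb Z)$ nor the Bridson–Vogtmann theorem. We also deduce Ye's theorems on nilpotent fundamental groups and almost flat manifolds, without Steinberg groups.

## 1. Introduction

Throughout, $\Gamma=\mathrm{SL}_n(\mathbb Z)$ with $n\ge3$. Manifolds are connected, second countable topological manifolds. They need not be compact or orientable. A manifold is *aspherical* if its universal cover is contractible. Its fundamental group is then torsion-free.

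**Theorem** (Ye [Y1, Theorem 1.2]). *Let $M$ be an aspherical manifold of dimension $r<n$. An action of $\Gamma$ on $M$ by homeomorphisms is trivial if and only if the induced homomorphism $\Gamma\to\mathrm{Out}(\pi_1M)$ is trivial.*

If $M$ has boundary, its interior is invariant, dense and homotopy equivalent to $M$. So we assume from now on that manifolds have no boundary.

### Previous proofs

The simplest earlier proof that I know is Ye's, in the shortened form outlined in [Y2, §3.7]. It has two parts.

1. **Lift the whole action to the universal cover.** This needs $H^2(\Gamma;Z)=0$ for torsion-free abelian $Z$, which comes from van der Kallen's computation of $H_2(\Gamma)$. The original version in [Y1] also uses the Dennis–Stein computation of $H_2(\mathrm{SL}_n(\mathbb Z/k))$, Margulis's normal subgroup theorem and the congruence subgroup property.

2. **Apply the theorem of Bridson and Vogtmann** [BV, Corollary 1.4] that $\Gamma$ acts trivially on contractible manifolds of dimension less than $n$. Their proof, which also covers spheres and $\mathrm{SAut}(F_n)$, is an induction through fixed sets. It needs generalized manifolds, local Smith theory, an analysis of codimension-one fixed sets and separate arguments in low rank. It also identifies a quotient of the group with the simple group $\mathrm{SL}_n(\mathbb F_2)$.

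For closed $M$ there is another route: a finite group acting effectively and homotopically trivially on a closed aspherical manifold is abelian [GLO]. That statement fails for open manifolds such as $\mathbb R^r$, so it does not give the full theorem.

### What is new

We replace both parts.

- We lift only elementary abelian 2-subgroups, and for these two commutator identities suffice.
- We replace the induction by a count. Such a subgroup is detected by at most $r$ characters, which its normalizer permutes. In the cases we need, every nontrivial character has more than $r$ conjugates, apart from one orbit when $n=4$.

The only fact about $\Gamma$ that we use, beyond explicit matrix computations, is that elementary matrices generate it. The only result quoted from transformation groups is the classical Smith–Borel theorem for cohomology spheres. The appendix shows how to do without even that.

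The whole proof is in Section 2. Section 3 derives a common generalization of Ye's other two theorems.

### Credit for ingredients

The subgroups $D$ and $U$ below appear in [P, Z, BV], and Ye applies Borel's formula to them when $n=3$. The matrix computation that ends Step 1 is a special case of [BV, Proposition 3.1]. The binomial count in Step 1 is familiar for linear representations (see [K]). The count in Step 2 is used for smooth actions of finite linear groups in [GZ, Lemma 1 and §3.2]. Working with lifts that commute with the deck group is a standard device (see [CR]).

## 2. The proof

Cohomology is Čech cohomology with coefficients in $\mathbb F_2$, and $[x,y]=xyx^{-1}y^{-1}$. A *character* is a homomorphism to $\{\pm1\}$. A set of characters of a group $V$ is *faithful* if the intersection of their kernels is trivial. In particular, the empty set is faithful only when $V=1$.

Let $X$ be a contractible $r$-manifold. Poincaré duality gives two facts about cohomology with compact supports.

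**(F1)** $H_c^*(X)$ is one-dimensional and lies in degree $r$.

**(F2)** $H^r_c(Y)=0$ for every proper closed subset $Y\subset X$. Indeed, $H^r_c(X\setminus Y)\to H_c^r(X)$ is onto and $H_c^{r+1}(X\setminus Y)=0$.

**Smith–Borel theorem** ([Br, §III.7], [Bo, Theorem XIII.2.3]). *Let a finite elementary abelian 2-group $V$ act on a finite-dimensional compact metrizable space $S$ with the cohomology of a sphere. For each $K\le V$, the fixed set $S^K$ has the cohomology of a sphere of some dimension $d(K)\ge d(V)$, where dimension $-1$ means the empty set. Moreover,*
$$d(1)-d(V)=\sum_{[V:H]=2}\bigl(d(H)-d(V)\bigr).$$

**Lemma 1.** *Let $V$ be a finite elementary abelian 2-group of homeomorphisms of a contractible $r$-manifold $X$. Then $V$ has a faithful set of at most $r$ nontrivial characters that is invariant under the normalizer of $V$ in $\mathrm{Homeo}(X)$.*

*Proof.* By (F1), the one-point compactification $S=X\cup\{\infty\}$ has the cohomology of an $r$-sphere. Since $V$ fixes $\infty$, we have $d(V)\ge0$. Put
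$$\Omega=\{\chi\neq1 : d(\ker\chi)>d(V)\}.$$
This set is invariant under the normalizer, and Borel's formula gives $|\Omega|\le r$.

Let $K$ be the intersection of the kernels of the characters in $\Omega$. Borel's formulas for $V$ acting on $S$ and for $V/K$ acting on $S^K$ have the same nonzero summands. Hence $d(K)=r$, so $H^r_c(X^K)\ne0$. By (F2), $X^K=X$, and so $K=1$. ∎

**Lemma 2.** *Let $N$ be a group of homeomorphisms of an aspherical $r$-manifold $M$ such that $N\to\mathrm{Out}(\pi_1M)$ is trivial. Let $V$ be a finite elementary abelian 2-group, normal in $N$, with $[N,V]=V$. Then $V$ has an $N$-invariant faithful set of at most $r$ nontrivial characters.*

*Proof.* Let $X$ be the universal cover of $M$ and $\pi$ the deck group. A lift of an element of $N$ induces an inner automorphism of $\pi$. After composing with a deck transformation, it therefore commutes with $\pi$. So the lifts that commute with $\pi$ form a central extension
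$$1\to Z\to E\to N\to1,$$
where $Z$ is the centre of $\pi$ and is torsion-free.

Let $\widetilde V$ be the preimage of $V$ in $E$. For $x,y\in\widetilde V$, both $x^2$ and $[x,y]$ lie in $Z$. Hence
$$[x,y]^2=[x^2,y]=1,$$
and so $[x,y]=1$. Thus $\widetilde V$ is abelian, and $T=\{x\in \widetilde V: x^2=1\}$ is a normal subgroup of $E$. It injects into $V$ because $T\cap Z=1$.

For $g\in E$ and $x\in\widetilde V$, commutativity of $\widetilde V$ gives
$$[g,x]^2=[g,x^2]=1.$$
So the image of $T$ contains $[N,V]=V$. Therefore $T\to V$ is an isomorphism compatible with conjugation. Apply Lemma 1 to $T$. ∎

### Proof of the Theorem

One direction is obvious. Assume that $\Gamma\to\mathrm{Out}(\pi_1M)$ is trivial, and write bars for images in $\mathrm{Homeo}(M)$. For $H\le\Gamma$, we regard characters of $\bar H$ as characters of $H$.

The elementary matrices $e_{ij}$ generate $\Gamma$, are conjugate to one another, and satisfy $[e_{ij},e_{jk}]=e_{ik}$ for distinct $i,j,k$. It suffices to show that one of them acts trivially.

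**Step 1: $\bar e_{ij}^{\,2}=1$ for some, and hence all, $i\neq j$.**

Let $W\le\Gamma$ be the group of signed permutation matrices of determinant 1. It maps onto the symmetric group $S_n$, with kernel the diagonal group $D\cong(\mathbb Z/2)^{n-1}$. Let $d_{ij}\in D$ have entries $-1$ exactly in positions $i$ and $j$. These elements generate $D$, are conjugate in $W$, and satisfy $d_{ik}=d_{ij}d_{jk}^{-1}$. Hence $[W,D]=D$. By Lemma 2, $\bar D$ has a $W$-invariant faithful set $\Omega$ of fewer than $n$ nontrivial characters.

The nontrivial characters of $D$ are
$$\chi_J(\mathrm{diag}(a_1,\dots,a_n))=\prod_{j\in J}a_j,\qquad 1\le |J|\le n/2.$$
Distinct sets $J$ give the same character exactly when they are complementary. So the $W$-orbit of $\chi_J$ has size $\binom n{|J|}$ if $|J|<n/2$, and size $\frac12\binom n{n/2}$ if $|J|=n/2$. This size is at least $n$ unless $n=4$ and $|J|=2$.

*Suppose $n\ne4$.* Then $\Omega$ is empty, so $\bar D=1$. Since $d_{13}$ conjugates $e_{12}$ to its inverse, $\bar e_{12}^{\,2}=1$.

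*Suppose $n=4$.* Then $\Omega$ contains only characters with $|J|=2$. They are all trivial on $-I$, so $-I$ acts trivially on $M$.

Let $Q\le W$ be the preimage of the normal Klein four-group $K_4\le S_4$. Then $|Q|=32$. Also $[W,Q]=Q$, because $[W,D]=D$ and $[S_4,K_4]=K_4$. If $g\in Q$ lies over $(ij)(kl)$, then $\det g=1$ says that $g_{ij}g_{ji}=g_{kl}g_{lk}$, so $g^2=\pm I$. Thus $\bar Q$ is an elementary abelian 2-group, and Lemma 2 gives $|\bar Q|\le 2^3$. Hence some $g\in Q\setminus\{\pm I\}$ acts trivially.

- If $g$ is diagonal, it conjugates some $e_{ij}$ to its inverse, so $\bar e_{ij}^{\,2}=1$.
- If $g$ lies over $(ij)(kl)$, it conjugates $e_{ji}$ to $e_{ij}^{\pm1}$. Then $\bar e_{jk}=[\bar e_{ji},\bar e_{ik}]=[\bar e_{ij}^{\,\pm1},\bar e_{ik}]=1$.

**Step 2: $\bar e_{12}=1$.**

Let
$$U=\langle e_{12},\dots,e_{1n}\rangle\cong\mathbb Z^{n-1},\qquad L=\mathrm{diag}(1,\mathrm{SL}_{n-1}(\mathbb Z)).$$
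The group $L$ normalizes $U$, and $[L,U]=U$ because $[e_{1k},e_{kj}]=e_{1j}$. By Step 1, $\bar U$ is a finite elementary abelian 2-group. By Lemma 2 with $N=\bar U\bar L$, it has an $L$-invariant faithful set of fewer than $n$ nontrivial characters.

But $L$ permutes the $2^{n-1}-1\ge n$ nontrivial characters of $U$ transitively, since elementary operations carry any nonzero vector of $\mathbb F_2^{n-1}$ to any other. So the faithful set is empty, and $\bar U=1$. ∎

## 3. Nilpotent fundamental groups and almost flat manifolds

**Corollary.** *Let $M$ be an aspherical manifold of dimension $r<n$. Let $F$ be a finitely generated nilpotent characteristic subgroup of $\pi=\pi_1M$. An action of $\Gamma$ on $M$ is trivial if and only if $\Gamma\to\mathrm{Out}(\pi/F)$ is trivial.*

The case $F=\pi$ is [Y1, Theorem 1.4]. If $M$ is closed and almost flat, take $F$ to be the maximal nilpotent normal subgroup of $\pi$. Then $\pi/F$ is the holonomy group, and we obtain [Y1, Theorem 1.5].

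The following linear algebra replaces the study of Steinberg group actions in [Y1, §2].

**Lemma 3.** *Let $k<n$ and let $A$ be a central subgroup of a group $P\le\mathrm{GL}_k(\mathbb Z)$. If there is a surjection $\rho:\Gamma\to P/A$, then $P=A$.*

*Proof.* The group $\Gamma$ is perfect, so $P=[P,P]A$ and $[P,P]$ is perfect. If $k\le2$, every group $\mathrm{GL}_k(\mathbb Z/2^m)$ is solvable, so $[P,P]=1$ and we are done. We may therefore assume $n\ge4$.

Let $\widetilde U\le P$ be the preimage of $\rho(U)$. Commutators of lifts define an $L$-invariant bimultiplicative pairing $c:U\times U\to A$. For distinct $i,j,l\ge2$, conjugation by $e_{lj}^{-1}$ gives
$$c(e_{1i},e_{1l})=c(e_{1i},e_{1l}e_{1j}).$$
Hence $c(e_{1i},e_{1j})=1$, and $\widetilde U$ is abelian.

The group $L$ permutes the weights $\widetilde U\to\mathbb C^\times$ of $\widetilde U$ on $\mathbb C^k$, of which there are at most $n-1$. It fixes each of them. To see this, apply the Theorem to $L\cong\mathrm{SL}_{n-1}(\mathbb Z)$ acting on the sum-zero subspace of the real permutation representation, which has dimension at most $n-2$.

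So every weight takes the value 1 on the commutator of lifts of $\rho(e_{12})$ and $\rho(e_{23})$. Thus $\rho(e_{13})$ has a unipotent lift. By conjugacy, each $\rho(e_{i,i+1})$ has a unipotent lift $y_i$.

The group $\langle y_1,\dots,y_{n-1}\rangle$ is a central extension of a nilpotent group, so it is nilpotent. Its Zariski closure in $\mathrm{GL}_k(\mathbb C)$ is generated by one-parameter unipotent subgroups, so it is connected. By the Lie–Kolchin theorem, the $y_i$ are upper unitriangular in a common basis. Since $n-1\ge k$, it follows that
$$[y_1,[y_2,\dots,[y_{n-2},y_{n-1}]\dots]]=1.$$
This element lifts $\rho(e_{1n})$, so $\rho$ is trivial. ∎

*Proof of the Corollary.* Assume that $\Gamma\to\mathrm{Out}(\pi/F)$ is trivial, and let $\Delta$ be the image of $\Gamma$ in $\mathrm{Out}(\pi)$. Let $B$ be the group of automorphisms of $\pi$ that represent elements of $\Delta$ and induce the identity on $\pi/F$. By hypothesis, $B$ maps onto $\Delta$.

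Put $\Lambda=F^{\mathrm{ab}}/\text{torsion}\cong\mathbb Z^k$. The Hirsch length of the torsion-free nilpotent group $F$ equals its cohomological dimension, so $k\le r<n$.

Conjugation by $F$ is trivial on $\Lambda$, and $B$ acts trivially on $\pi/F$. Hence the action of $B$ on $\Lambda$ commutes with the conjugation action of $\pi$. Let $P$ and $A$ be the images of $B$ and $B\cap\mathrm{Inn}(\pi)$ in $\mathrm{GL}(\Lambda)$. Then $A$ is central in $P$, and $P/A$ is a quotient of $\Delta$. By Lemma 3, $P$ is abelian.

The automorphisms of $F$ that are trivial on $\Lambda$ form a nilpotent group, since they act faithfully and unipotently on the Mal'cev Lie algebra of $F$. The automorphisms of $\pi$ that are trivial on both $F$ and $\pi/F$ form the abelian group of cocycles $Z^1(\pi/F;Z(F))$. Hence $B$ is solvable.

Its quotient $\Delta$ is perfect, so $\Delta=1$, and the Theorem applies. The converse is obvious. ∎

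## Appendix. A direct proof of Lemma 1

This proof does not use the Smith–Borel theorem. It is the standard localization argument of Borel and Hsiang (see [H, Chapters III–IV]).

Write characters additively, so that they are the linear forms in the polynomial ring $R=H^*(BV)$. For an invariant locally closed set $Y\subset X$, let $h(Y)$ be its equivariant cohomology with compact supports. In degree $i$ this is $H^i_c(Y\times_V\Sigma)$, where $\Sigma$ is a product of spheres of large dimension with a free $V$-action. It is a graded $R$-module.

If $H_c^*(Y)$ is one-dimensional, in degree $d$, then $h(Y)$ is free on a unique generator of degree $d$. This is because the Leray spectral sequence over $BV$ has one row. By (F1), this applies to $X$.

For $K\le V$, let $p_K\in R$ be the product of all characters that are nontrivial on $K$.

**Claim.** *The restriction $h(X)\to h(X^K)$ becomes an isomorphism after inverting $p_K$.*

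*Proof.* Stratify $X\setminus X^K$ by stabilizers. By the long exact sequences of closed subsets, it suffices to show that a power of $p_K$ kills $h(Y)$, where $Y$ is the set of points with a given stabilizer $H\not\supseteq K$.

Choose a character $\chi$ that is trivial on $H$ but not on $K$. Its class in $H^1(Y\times_V\Sigma)$ is pulled back from the class of the double cover $Y/\ker\chi\to Y/V$. Since $\dim(Y/V)\le r$, the element $\chi^{r+1}$ kills $h(Y)$. As $\chi$ divides $p_K$, the claim follows. ∎

Since $h(X^V)=R\otimes H_c^*(X^V)$, the Claim shows that $H_c^*(X^V)$ is one-dimensional. The same argument with $K$ in place of $V$ shows that $H_c^*(X^K)$ is one-dimensional, say in degree $d(K)\ge0$. So $h(X^K)=Ru_K$ with $\deg u_K=d(K)$.

The generator of $h(X)$ restricts to $\varepsilon_Ku_K$ for some $\varepsilon_K\in R$. By the Claim, $\varepsilon_K$ divides a power of $p_K$. It is therefore a product of $r-d(K)$ characters, each nontrivial on $K$. It also divides $\varepsilon_V$, because restriction to $X^V$ factors through $X^K$.

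Let $\Omega$ be the set of linear factors of $\varepsilon_V$. It has at most $r$ elements. It is invariant under the normalizer, by naturality and the uniqueness of the generators. If $K\ne1$, then $d(K)<r$ by (F2). So $\varepsilon_K$ has a linear factor, which lies in $\Omega$ and is nontrivial on $K$. Hence $\Omega$ is faithful. ∎
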